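\documentclass[english]{amsart}

\usepackage{babel}
\usepackage{amsmath,amssymb,amsfonts}

\newcommand\sA{{\mathcal A}}
\newcommand\sF{{\mathcal F}}
\newcommand\sG{{\mathcal G}}
\newcommand\sM{{\mathcal M}}
\newcommand\sO{{\mathcal O}}
\newcommand\sQ{{\mathcal Q}}
\newcommand\bR{{\mathbb R}}
\newcommand\bC{{\mathbb C}}
\newcommand\bD{{\mathbb D}}
\newcommand\bH{{\mathbb H}}
\newcommand\bP{{\mathbb P}}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Gluing along curves, ample normal bundles and $q$-convexity]{Gluing complex manifolds along curves, ample normal bundles and $q$-convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

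\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

This note is concerned with the extent to which a compact submanifold with ample normal bundle controls the surrounding complex manifold. Our starting point is a problem of Peternell \cite[Section 4]{Pe12}.

\begin{question} \label{qu}
Let $Z$ be a connected non-compact $q$-convex manifold. Does every compact subvariety of $Z$ with nef normal sheaf have dimension less than $q$?
\end{question}

Peternell gives positive answers for $q=1$ and $q=\dim Z-1$ and leaves the other cases open, also for ample normal sheaves. We show that the answer is negative in all of them.

\begin{theorem} \label{thmq}
Let $1 \leq q \leq n-1$. A connected non-compact $q$-convex manifold of dimension $n$ containing a compact submanifold of dimension at least $q$ with ample normal bundle exists if and only if $2 \leq q \leq n-2$.
\end{theorem}

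Question \ref{qu} was motivated by a conjecture of Hartshorne \cite[III.4.5]{Ha70}: in a projective $n$-fold, two submanifolds with ample normal bundles meet as soon as their dimensions add up to at least $n$; see \cite{Ba87}, \cite{Pe09}. A second conjecture, from \cite{Pe12}, predicts that a compact K\"ahler manifold $X$ containing a $d$-dimensional submanifold with ample normal bundle has algebraic dimension $a(X) \geq d+1$; see \cite{OP04}, \cite{Li20} for curves. When a hypersurface is involved, both statements hold on every connected compact complex manifold. We prove that without the K\"ahler assumption both fail already in codimension two.

\begin{theorem} \label{thmh}
For all $n \geq 4$ and $r \geq 2$ there is a connected compact complex manifold $X$ of dimension $n$ with $a(X)=0$ containing pairwise disjoint submanifolds $A_1, \ldots, A_r$ such that
$$ A_i \simeq \bP_{n-2}, \qquad N_{A_i/X} \simeq \sO(1)^{\oplus 2}. $$
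In fact each $A_i$ has a neighborhood isomorphic to a neighborhood of a linear subspace of $\bP_n$.
\end{theorem}

Both results come from a general gluing construction, which is the main theorem of the paper.

\begin{theorem} \label{main}
Let $V_1, \ldots, V_r$ be connected compact complex manifolds of dimension $n \geq 3$, each containing a smooth rational curve with ample normal bundle. Let $A_i \subset V_i$ be closed analytic sets of codimension at least $2$. Then there are smooth compact curves $C_i \subset V_i \setminus A_i$, possibly disconnected, and a connected compact complex manifold $X$ such that
\begin{enumerate}
\item the disjoint union of the $V_i \setminus C_i$ is a dense open subset of $X$;
\item $a(X)=0$.
\end{enumerate}
\end{theorem}

The $V_i$ may be arbitrary rationally connected projective manifolds \cite[IV.3.9]{Ko96}, or twistor spaces of compact self-dual $4$-manifolds.

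The closest earlier constructions are due to Kato and to Donaldson--Friedman. Kato \cite{Ka85}, \cite{Ka17} glues manifolds of dimension $2k+1$ which contain a neighborhood of a linear $\bP_k \subset \bP_{2k+1}$, using that the boundary of a tube around $\bP_k$ can be turned inside out. The same symmetry underlies Nori's Schottky manifolds \cite{No86}. It ties these constructions to subspaces of dimension $(n-1)/2$, just below the range of Hartshorne's conjecture. Donaldson and Friedman \cite{DF89} glue twistor spaces by smoothing a normal crossing threefold, which requires an obstruction to vanish and deforms the pieces. In Theorem \ref{main} the dimension and the neighborhoods are arbitrary, there is no obstruction, and the complex structure of $V_i \setminus C_i$ is unchanged.

\vskip .2cm
The proof uses a neck $M$, a compact quotient of an open set $\Omega$ in a rational $n$-fold by a Fuchsian group. A Levi-flat hypersurface divides $M$ into two halves, lying over the upper and the lower half plane. To first order, each half contains a punctured neighborhood of an exceptional divisor over a curve. If the curve has very positive normal bundle, the higher order terms decay fast towards the Levi-flat hypersurface. The true complex structures on the two sides then fit together, and the Newlander--Nirenberg theorem applies.

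The manifold $M$ is a twisted variant of the quotients studied by Guillot \cite{Gu07} and, for flag varieties, in \cite{GW12} and \cite{DS20}. Prescribing complex structures independently on the two sides of the limit circle is the idea of Bers' simultaneous uniformization \cite{Be60}. A different gluing along Levi-flat hypersurfaces, for curves with flat normal bundle in surfaces, is due to Koike and Uehara \cite{KU19}.

\section{Preliminaries}

\noindent
We use the following conventions.
\vskip .2cm \noindent
(1) An $n$-dimensional complex manifold is {\it $q$-convex} if it has a smooth exhaustion function whose Levi form has at least $n-q+1$ positive eigenvalues outside a compact set \cite{AG62}.
\vskip .2cm \noindent
(2) For a connected compact manifold $X$, the field of meromorphic functions is $\sM(X)$, and $a(X) \leq \dim X$ is its transcendence degree.
\vskip .2cm \noindent
(3) $P(\sF)$ is the bundle of {\it lines} in the vector bundle $\sF$. If $L$ is a hermitian line bundle on $D$, then $L_\epsilon \supset D$ is the open disc bundle of radius $\epsilon$.
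\vskip .2cm \noindent
(4) For a vector bundle $\sG$ on a compact curve of genus $g$, the smallest slope of a quotient bundle is $\mu_{\min}(\sG)$. By Serre duality $H^1(\sG)=0$ if $\mu_{\min}(\sG)>2g-2$. Hence $\sG$ is globally generated if $\mu_{\min}(\sG) \geq 2g$.

\vskip .2cm
The first lemma supplies the curves along which we glue. The argument is standard, cp.\ \cite[II.1.8]{Ko96}.

\begin{lemma} \label{curves}
Let $V$ be a connected complex manifold of dimension $n \geq 3$ containing a smooth rational curve $R$ with ample normal bundle. Let $A \subset V$ be a closed analytic set of codimension at least $2$ and $\Sigma$ a compact Riemann surface of genus $2$. Then there is a curve $C \subset V \setminus A$ with $C \simeq \Sigma$ and $\mu_{\min}(N_{C/V}) \geq 46$.

If a non-constant meromorphic function $f$ on $V$ is given, we may moreover assume that $f$ is holomorphic at the general point of $C$ and not constant on $C$.
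\end{lemma}

\begin{proof}
Choose $h_0: \Sigma \to R$ of degree at least $50$. Then $h_0^*T_V$ is a sum of line bundles of degree at least $50$. So for $h=h_0$ we have
$$ H^1(\Sigma, h^*T_V(-S))=0 \quad \text{for all effective divisors $S$ of degree} \leq 47. \eqno (*) $$
By Kodaira's theorem \cite{Kd62}, applied to the graph of $h_0$, the maps $h: \Sigma \to V$ near $h_0$ form a manifold $H$ with tangent spaces $H^0(h^*T_V)$. After shrinking $H$, the vanishing $(*)$ holds for all $h \in H$. Thus evaluation at two distinct points of $\Sigma$, and evaluation of the $1$-jet at one point, are submersions on $H$.

It follows that the condition $h(p)=h(p')$, $p \neq p'$, has codimension $n \geq 3$ in $H \times \Sigma^2$. Likewise the conditions $dh_p=0$ and $h(p) \in A$ have codimension at least $2$ in $H \times \Sigma$. So almost every $h$ is an embedding whose image $C$ misses $A$. By $(*)$ the bundle $h^*T_V(-46p)$ is globally generated, hence so is its quotient $N_{C/V}(-46p)$. This gives the bound on $\mu_{\min}$. Finally fix $p \neq p'$. For almost every $h$, the function $f$ is holomorphic at $h(p)$ and $h(p')$ and takes different values there.
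\end{proof}

The next two lemmas allow us to replace a very positive normal bundle by a prescribed one.

\begin{lemma} \label{bundles}
Let $\sF$ and $N$ be vector bundles of the same rank on a compact curve $C$ of genus $g \geq 2$. Assume $\mu_{\min}(\sF^*) \geq -2g$ and $\mu_{\min}(N) \geq 23g$. Then there is a non-zero homomorphism $\phi: \sF \otimes K_C^5 \to N$ which at every point is either bijective or zero.
\end{lemma}

\begin{proof}
Let $k$ be the rank and fix $p \in C$. We claim that a bundle $\sG$ of rank $k$ with $\mu_{\min}(\sG) \geq 4g$ admits a map $\sO^{\oplus k} \to \sG$ which is bijective outside at most $g+1$ points. Indeed, $\sG(-2gp)$ is globally generated, so $k-1$ general sections are everywhere independent. They give an exact sequence
$$ 0 \to \sO(2gp)^{\oplus (k-1)} \to \sG \to \sQ \to 0 $$
with a line bundle $\sQ$ of degree $d \geq 4g$. The bundle $\sQ(-(d-g)p)$ has degree $g$, hence a non-zero section. So $\sQ$ has a section vanishing at no more than $g+1$ points, and this lifts to $\sG$ since $H^1(\sO(2gp))=0$. Together with the canonical sections of the summands $\sO(2gp)$ it proves the claim.

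Apply the claim to $\sF^*(6gp)$ and to $N(-19gp)$. We obtain maps
$$ \sF(13gp) \to \sO(19gp)^{\oplus k} \to N $$
whose composition $\psi$ is bijective outside a set $S$ of at most $2g+2$ points. The line bundle $\sO(13gp-S) \otimes K_C^{-5}$ has degree at least $g+8$. So there is a non-zero map $\sigma: K_C^5 \to \sO(13gp)$ vanishing on $S$. Take $\phi=\psi \circ ({\rm id}_{\sF} \otimes \sigma)$.
\end{proof}

\begin{lemma} \label{modif}
Let $C$ be a smooth connected curve in a compact complex manifold $V$. Let $\phi: \sG \to N_{C/V}$ be a non-zero homomorphism of vector bundles which at every point is bijective or zero. Then there is a modification $\hat V \to V$ with $\hat V$ smooth, which is an isomorphism outside finitely many points of $C$, such that the strict transform of $C$ is isomorphic to $C$ and has normal bundle $\sG$.
\end{lemma}

\begin{proof}
Let $p$ be a zero of $\phi$ and $c$ a coordinate on $C$ at $p$. In suitable local frames $\phi={\rm diag}(c^{e_1}, \ldots, c^{e_k})$ with all $e_i \geq 1$. Extend $c$ to coordinates $(c,t_1, \ldots, t_k)$ on $V$ such that $C=\{t=0\}$ and the $\partial/\partial t_i$ induce the chosen frame of $N_{C/V}$. Put $e=\max e_i$ and blow up the ideal
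$$ (c^e,\ c^{e-e_i}t_i,\ t_i^e \ \vert \ 1 \leq i \leq k), $$
whose zero set is $\{p\}$. The chart on which $c^e$ generates this ideal is smooth, with coordinates $c$ and $t_i'=t_i/c^{e_i}$. It contains the strict transform $\{t'=0\}$ of $C$. The induced map of normal bundles is ${\rm diag}(c^{e_i})$, so its image is $\phi(\sG)$. We do this at all zeros of $\phi$ and then resolve the singularities, which are disjoint from the strict transform.
\end{proof}

Finally we compare a neighborhood of a hypersurface with its normal bundle.

\begin{definition} \label{adm}
Let $L$ be a hermitian holomorphic line bundle on a manifold $D$ of dimension $n-1$. Given local coordinates $z_1, \ldots, z_{n-1}$ on $D$ and a holomorphic linear fiber coordinate $\tau$, put $\theta_j=\partial/\partial z_j$ for $j<n$ and $\theta_n=\tau\,\partial/\partial \tau$. A complex structure $J$ on $L_\epsilon$ is {\it admissible} if
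$$ T^{0,1}_J=\{u+\alpha(u) \ \vert \ u \in T^{0,1}_L\}, $$
where $\alpha$ is a $(0,1)$-form with values in $T^{1,0}_L$ which locally has the shape
\begin{equation} \label{shape}
\alpha=\tau \sum_{i<n,\ j \leq n} f_{ij}\, d\bar z_i \otimes \theta_j, \qquad f_{ij} \in C^\infty.
\end{equation}
\end{definition}

A change of coordinates $(z,\tau) \mapsto (h(z),c(z)\tau)$ preserves the ideal $(\tau)$, the span of the $d\bar z_i$ and the span of the $\theta_j$. So it preserves the shape \eqref{shape}.

\begin{proposition} \label{tube}
Let $D$ be a smooth compact hypersurface with normal bundle $L$ in a complex manifold $V$. For small $\epsilon$ there is a diffeomorphism $\Phi$ from $L_\epsilon$ onto a neighborhood of $D$ in $V$, with $\Phi \vert D={\rm id}$, such that the pull-back of the complex structure of $V$ is admissible.
\end{proposition}

\begin{proof}
Cover $D$ by finitely many open sets of $V$ carrying holomorphic vector fields $v_k$ transversal to $D$. Let $(\chi_k)$ be a subordinate partition of unity on $D$. For $t \in L_z$ define $c_k(t) \in \bC$ by $t \equiv c_k(t)v_k(z)$ modulo $T_D$. Then
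$$ v_t=\sum_k \chi_k(z)c_k(t)\,v_k $$
is a holomorphic vector field near $z$ which depends linearly on $t \in L_z$. For small $t$ let $\Phi(t)$ be the image of $z$ under the flow of $v_t$ at time $1$. The map $\Phi$ is smooth and holomorphic on each fiber, and it induces the identity on $D$ and on the normal bundle. So it is a diffeomorphism on some $L_\epsilon$.

Take coordinates $(z',\tau')$ on $V$ with $D=\{\tau'=0\}$, and let $(z,\tau)$ be the induced coordinates on $L$. Then
$$ z_l' \circ \Phi=z_l+\tau b_l \quad (l<n), \qquad \tau' \circ \Phi=\tau \exp(\tau b_n), $$
with smooth functions $b_l$ which are holomorphic in $\tau$. These $n$ functions are annihilated by $\partial/\partial \bar\tau$. They are annihilated by $\partial/\partial \bar z_i+\sum_j \alpha_{ij}\theta_j$ provided
$$ \alpha_{il}+\sum_j \alpha_{ij}\,\theta_j(\tau b_l)=-\tau\,\frac{\partial b_l}{\partial \bar z_i} \qquad (1 \leq l \leq n). $$
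The matrix $(\theta_j(\tau b_l))$ vanishes for $\tau=0$. So near $D$ this system has a unique solution, and each $\alpha_{ij}$ is $\tau$ times a smooth function.
\end{proof}

\section{The neck}

Fix $n \geq 3$ and put $m=n-3$. The group $G=PSL_2(\bR)$ acts on $\bP_1=P(\bC^2)$ with three orbits, the half planes $\bH^{\pm}$ and the circle $\bP_1(\bR)$. We write $\ell_x \subset \bC^2$ for the line given by $x \in \bP_1$. The canonical bundle $K$ of $\bP_1$ is identified equivariantly with $\sO(-2)$, so that $K_x=\ell_x^{\otimes 2}$. Consider the $G$-linearized bundles
$$ \sA=\sO(-1) \otimes \bC^2, \qquad \sF=\sA \oplus \sO^{\oplus m} $$
on $\bP_1$. The determinant gives an equivariant exact sequence
\begin{equation} \label{ext}
0 \to K \to \sA \to \sO \to 0.
\end{equation}
Let $B$ be the blow-up of $P(\sF)$ along $P(\sO^{\oplus m})$, with exceptional divisor $E$. For $m=0$ nothing is blown up and $E=\emptyset$. On $B$ we have the $G$-linearized line bundle
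$$ L=K^5 \otimes \sO_{P(\sF)}(-1) \otimes \sO_B(-E). $$

Linear projection maps $B$ to $P(\sA)=\bP_1 \times \bP_1$. The fiber over $(x,y)$ is the space of lines in $(\ell_x \otimes \ell_y) \oplus \bC^m$, and $E$ cuts out the hyperplane $P(\bC^m)$. Outside the diagonal $\Delta$ the determinant trivializes $\ell_x \otimes \ell_y$. So for the part $B^\circ \subset B$ where $x \neq y$ we have equivariant identifications
\begin{equation} \label{triv}
B^\circ=(\bP_1 \times \bP_1 \setminus \Delta) \times \bP_m, \qquad L \vert B^\circ=K^5 \boxtimes \sO_{\bP_m}(-2).
\end{equation}
Here $K$ comes from the $x$-factor, and $G$ acts trivially on $\bP_m$ and on $\sO_{\bP_m}(-2)$.

Let $\overline L=P(\sO \oplus L)$ be the compactification of $L$ by a section at infinity. A point $t \in \overline L$ lies over some pair $(x,y)$. Let $\Omega \subset \overline L$ be the complement of the three closed sets
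$$ \{x=y \in \bP_1(\bR)\}, \qquad \{x \in \bP_1(\bR),\ t=\infty\}, \qquad \{y \in \bP_1(\bR),\ t=0\}. $$

\begin{proposition} \label{proper}
Let $\Gamma \subset G$ be a torsion free cocompact lattice. Then $\Gamma$ acts freely and properly discontinuously on $\Omega$, and $M=\Gamma \backslash \Omega$ is a compact complex manifold of dimension $n$.
\end{proposition}

\begin{proof}
Let $\overline \bD$ be the space of non-zero positive semi-definite real symmetric $2 \times 2$ matrices modulo positive scalars. It is a closed disc on which $G$ acts by $S \mapsto \gamma S\gamma^t$. Its interior $\bD$, formed by the definite matrices, is the hyperbolic plane $G/PSO(2)$. For $0 \neq \xi \in \ell_x$ put
$$ S_x=[{\rm Re}(\xi\xi^*)] \in \overline \bD. $$
Then $S_x \in \bD$ if $x$ is not real, while $x \mapsto S_x$ maps $\bP_1(\bR)$ bijectively onto $\partial \bD$.

We define $\beta: \overline L \to \overline \bD$. Suppose first that $x \neq y$ and $t \neq 0,\infty$. By \eqref{triv} we can write $t=\xi^{\otimes 10} \otimes e$, where $\xi \in \ell_x$ and $e \in \sO_{\bP_m}(-2)$ has length $1$ for a fixed hermitian metric. Choose $\eta \in \ell_y$ with $\det(\xi,\eta)=1$. The pair $(\xi,\eta)$ is unique up to replacing it by $(\lambda\xi,\lambda^{-1}\eta)$ with $\vert \lambda \vert=1$. So
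$$ \beta(t)=[{\rm Re}(\xi\xi^*+\eta\eta^*)] $$
is well defined. It lies on the segment from $S_x$ to $S_y$, both ends having positive weight. In the remaining cases put $\beta(t)=S_y$ if $t=0$, and $\beta(t)=S_x$ if $t=\infty$ or $x=y$.

The map $\beta$ is $G$-equivariant. It is continuous over $B^\circ$, because $\xi \to 0$, $\eta \to \infty$ as $t \to 0$, and $\xi \to \infty$, $\eta \to 0$ as $t \to \infty$. It is continuous at the points over $\Delta$, because $\beta(t)$ always lies between $S_x$ and $S_y$. Since $\overline \bD$ is strictly convex, $\beta^{-1}(\partial \bD)$ is exactly the union of the three sets which we removed. Thus $\Omega=\beta^{-1}(\bD)$, and $\beta: \Omega \to \bD$ is proper since $\overline L$ is compact. The action of $\Gamma$ on $\bD$ is free, properly discontinuous and cocompact, so the same holds on $\Omega$.
\end{proof}

We decompose $M=M^+ \cup M^0 \cup M^-$ according as $x \in \bH^+$, $x \in \bP_1(\bR)$ or $x \in \bH^-$. Then $M^0$ is a non-empty real hypersurface, the common boundary of $M^+$ and $M^-$. Let $B^{\pm} \subset B$ be the preimage of $\bH^{\pm}$ and put
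$$ \Sigma^{\pm}=\Gamma \backslash \bH^{\pm}, \qquad D^{\pm}=\Gamma \backslash B^{\pm}. $$
The compact Riemann surfaces $\Sigma^+$ and $\Sigma^-$ are complex conjugate. The bundle $\sF$ descends to bundles $\sF^{\pm}$ on $\Sigma^{\pm}$, and $L$ descends to line bundles $L^{\pm}$ on the compact manifolds $D^{\pm}$. By construction, $M^{\pm}$ is the $\bP_1$-bundle $\overline{L^{\pm}}$ with the part $\{y \in \bP_1(\bR)\}$ of its zero section removed.

The stabilizers of $G$ on $\bH^{\pm}$ being compact, $L \vert B^{\pm}$ carries a $G$-invariant hermitian metric, which we fix. Define $\nu: M \to [0,\infty]$ by
$$ \nu(t)=\Vert t \Vert \ \text{ on } M^{\pm}, \qquad \nu=0 \ \text{ on } M^0. $$
For $\epsilon>0$ the set $\{\nu \geq \epsilon\}$ is the union of the compact sets $\overline{L^{\pm}} \setminus L^{\pm}_\epsilon$. So it is closed in $M$, and $\nu$ is continuous. The {\it neck} is the open set
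$$ M_\epsilon=\{\nu<\epsilon\}. $$
It contains the disjoint union
\begin{equation} \label{punct}
\{0<\nu<\epsilon\}=(L^+_\epsilon \setminus D^+) \sqcup (L^-_\epsilon \setminus D^-)
\end{equation}
as a dense open subset. Both punctured disc bundles are connected and have $M^0$ in their closure. Therefore $M_\epsilon$ is {\it connected}.

The essential property of the neck is that its two sides can be deformed independently.

\begin{proposition} \label{extend}
Let $J^+$ and $J^-$ be admissible complex structures on $L^+_\epsilon$ and $L^-_\epsilon$. Then $M_\epsilon$ has a structure of complex manifold which coincides with $J^{\pm}$ on $M_\epsilon \cap M^{\pm} \subset L^{\pm}_\epsilon$.
\end{proposition}

\begin{proof}
Let $\alpha^{\pm}$ be the forms of Definition \ref{adm}. Define $\alpha=\alpha^{\pm}$ on $M_\epsilon \cap M^{\pm}$ and $\alpha=0$ on $M^0$. We claim that $\alpha$ is of class $C^2$.

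Granting this, $\alpha$ defines an almost complex structure of class $C^2$ on $M_\epsilon$. Its Nijenhuis tensor is continuous and vanishes outside $M^0$, hence everywhere. By the Newlander--Nirenberg theorem in the form proved by Nijenhuis and Woolf \cite{NW63}, an almost complex structure of class $C^{1,\delta}$ with vanishing Nijenhuis tensor admits holomorphic coordinates. This gives the proposition.

For the claim it suffices to show that the coefficients of $\alpha^{\pm}$ and their derivatives of order at most $2$ tend to $0$, locally uniformly, as we approach $M^0$. We treat $\alpha^+$, the other side being symmetric. We lift it to a $\Gamma$-invariant form, again called $\alpha$, on the $G$-invariant set $L_\epsilon \vert B^+$.

\vskip .2cm \noindent
{\it Coordinates.} A point of $\Omega$ with $x$ real has $y \neq x$ and $t \neq \infty$. After conjugating $\Gamma$ we may assume $x \neq \infty$. By \eqref{triv} the point lies in a chart of $L$ with coordinates
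$$ x \in \bC, \qquad w=\frac{1}{y-x} \in \bC, \qquad \zeta \in \bC^m, \qquad \tau \in \bC. $$
Here $\zeta$ is an affine coordinate on $\bP_m$, and $t=\tau\,dx^{\otimes 5} \otimes e(\zeta)$ for a holomorphic frame $e$ of $\sO(-2)$. For $x_0 \in \bR$ and $s>0$, the element $a \in G$ given by $x \mapsto (x-x_0)/s$ acts by
\begin{equation} \label{scale}
a(x,w,\zeta,\tau)=\Big(\frac{x-x_0}{s},\ sw,\ \zeta,\ s^5\tau\Big).
\end{equation}

\noindent
{\it A compact family.} For $\gamma \in G$ the form $\gamma_*\alpha$ has the shape \eqref{shape} with respect to $z=(x,w,\zeta)$ and $\tau$. Its coefficients $f^\gamma_{ij}$ are smooth in $(\gamma,z,\tau)$ and depend only on the class of $\gamma$ in the compact space $G/\Gamma$. Fix $\rho>0$ and a compact neighborhood $W \subset L_\epsilon \vert B^+$, contained in our chart, of
$$ \{(\sqrt{-1},0,\zeta,0) \ \vert \ \vert \zeta \vert \leq \rho\}. $$
Then the $f^\gamma_{ij}$ are bounded in $C^2(W)$, uniformly in $\gamma \in G$.

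\vskip .2cm \noindent
{\it The estimate.} Let $p=(x_0+\sqrt{-1}\,s,w,\zeta,\tau)$ with $\vert w \vert, \vert \zeta \vert, \vert \tau \vert \leq \rho$, and let $a$ be as in \eqref{scale}. If $s$ is small, then $a(p)=(\sqrt{-1},sw,\zeta,s^5\tau)$ lies in the interior of $W$. Pull-back by $a$ multiplies $d\bar x$ and $\partial/\partial w$ by $s^{-1}$, and it multiplies $d\bar w$ and $\partial/\partial x$ by $s$. It fixes the $d\bar\zeta_k$, the $\partial/\partial \zeta_k$ and $\tau\,\partial/\partial \tau$. Since $\alpha=a^*(a_*\alpha)$, the coefficient of $d\bar z_i \otimes \theta_j$ in $\alpha$ is given near $p$ by
$$ s^{5+e_{ij}}\,\tau \cdot (f^a_{ij} \circ a), \qquad e_{ij} \geq -2. $$
In this formula $a$ and $s$ are constant. By \eqref{scale} each differentiation costs at most a factor $s^{-1}$. Hence the derivatives of order $l \leq 2$ at $p$ are $O(s^{3-l})$, with a constant independent of $p$. They tend to $0$ with $s$, as claimed.
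\end{proof}

\section{Gluing along curves}

We can now connect any two conjugate curves with sufficiently positive normal bundles.

\begin{theorem} \label{glue}
Let $V$ be a compact complex manifold of pure dimension $n \geq 3$, not necessarily connected. Let $C^+,C^- \subset V$ be disjoint smooth connected curves of genus $g \geq 2$ which are complex conjugate as Riemann surfaces. Assume
$$ \mu_{\min}(N_{C^{\pm}/V}) \geq 23g. $$
Then $V \setminus (C^+ \cup C^-)$ is a dense open subset of a compact complex manifold $X$ in which small punctured neighborhoods of $C^+$ and $C^-$ lie in the same connected component.
\end{theorem}

\begin{proof}
By uniformization we can choose $\Gamma$ and identifications $C^{\pm}=\Sigma^{\pm}$. By \eqref{ext} the dual of $\sF^{\pm}$ has $\mu_{\min} \geq 2-2g$. Lemmas \ref{bundles} and \ref{modif} give a modification of $V$, over finitely many points of $C^+ \cup C^-$, after which $C^{\pm}$ has normal bundle $\sF^{\pm} \otimes K^5$.

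Next we blow up the two curves. The exceptional divisors are $P(\sF^{\pm})$, with normal bundles $K^5 \otimes \sO_{P(\sF^{\pm})}(-1)$. If $m>0$, we also blow up the submanifolds $P(\sO^{\oplus m}) \subset P(\sF^{\pm})$. Altogether we obtain a modification
$$ \pi: V' \to V $$
which is an isomorphism over $V \setminus (C^+ \cup C^-)$. The manifold $V'$ contains $D^+$ and $D^-$ as disjoint hypersurfaces with normal bundles $L^+$ and $L^-$, and $\pi \vert D^{\pm}$ is the projection to $C^{\pm}$.

Proposition \ref{tube} gives diffeomorphisms $\Phi^{\pm}$ from $L^{\pm}_\epsilon$ onto disjoint neighborhoods of $D^{\pm}$ in $V'$, inducing admissible complex structures $J^{\pm}$. Give $M_\epsilon$ the complex structure of Proposition \ref{extend}. Then $\Phi^+$ and $\Phi^-$ map the open set \eqref{punct} of $M_\epsilon$ biholomorphically into $V' \setminus (D^+ \cup D^-)$. Gluing by this map we define
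$$ X=\big(V' \setminus (D^+ \cup D^-)\big) \cup M_\epsilon. $$

The function $\nu$, extended by the value $\epsilon$ outside $M_\epsilon$, is continuous on $X$. The two open pieces are $\{\nu>0\}$ and $\{\nu<\epsilon\}$. Two points of $X$ either lie in a common piece or are separated by $\nu$, so $X$ is Hausdorff. The set $\{\nu \geq \epsilon/2\}$ is closed in $V'$ and the set $\{\nu \leq \epsilon/2\}$ is closed in $M$, so $X$ is compact by Proposition \ref{proper}. The first piece is dense in $X$ and contains $V \setminus (C^+ \cup C^-)$ as a dense subset. The last assertion holds because $M_\epsilon$ is connected.
\end{proof}

\section{The algebraic dimension}

Suppose that $V$ is connected in Theorem \ref{glue}, so that $X$ is connected. A meromorphic function on $X$ restricts to $V \setminus (C^+ \cup C^-)$ and extends to $V$ by Levi's theorem. Thus $\sM(X) \subset \sM(V)$.

\begin{proposition} \label{drop}
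Let $f \in \sM(V)$ be holomorphic at the general point of $C^+$ and not constant on $C^+$. Then $f$ is transcendental over $\sM(X)$. In particular $a(X)<a(V)$.
\end{proposition}

\begin{proof}
Suppose that
$$ f^d+h_1f^{d-1}+\ldots+h_d=0, \qquad h_i \in \sM(X). $$
This identity holds on $V' \setminus (D^+ \cup D^-)$, with $f \circ \pi$ in place of $f$. The hypersurface $M^0$ locally disconnects $X$, so no open piece of it lies in a proper analytic set. Hence there is a point $p \in M^0$ at which all $h_i$ are holomorphic and which, in the chart used for Proposition \ref{extend}, is represented by $(x_0,w,\zeta,\tau)$ with $x_0 \in \bR$ and $\tau \neq 0$.

Let $c \in C^+=\Gamma \backslash \bH^+$ be any point at which $f$ is holomorphic. As $\Gamma$ is cocompact, its limit set is $\bP_1(\bR)$. So there are points $x_k \in \bH^+$ over $c$ with $x_k \to x_0$. The points $p_k \in M^+$ represented by $(x_k,w,\zeta,\tau)$ converge to $p$. Hence $0<\nu(p_k) \to 0$. Viewed in $L^+$, they lie over the compact fiber of $D^+ \to C^+$ at $c$ and approach the zero section. Therefore
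$$ \pi(\Phi^+(p_k)) \to c. $$
Evaluating the identity at $p_k$ and passing to the limit, we get
$$ f(c)^d+h_1(p)f(c)^{d-1}+\ldots+h_d(p)=0. $$
The point $p$ does not depend on $c$. So $f$ takes only finitely many values on $C^+$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply Theorem \ref{glue} repeatedly, starting from the disjoint union of the $V_i$. At each stage we have a compact manifold containing $\bigsqcup_i (V_i \setminus C_i)$ as a dense open subset, where $C_i \subset V_i \setminus A_i$ is the union of the curves used so far. Lemma \ref{curves}, applied to $V_i$ and $A_i \cup C_i$, provides a new curve in $V_i \setminus (A_i \cup C_i)$. It can be taken isomorphic to any given curve of genus $2$, and its normal bundle satisfies the bound of Theorem \ref{glue}.

For $i=1, \ldots, r-1$ in turn, we choose conjugate curves $C^+$ in $V_i$ and $C^-$ in $V_{i+1}$ in this way and glue. The resulting manifold $X$ is connected and satisfies (1).

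If $a(X)>0$, pick a non-constant $f \in \sM(X)$. Its restriction to $V_1 \setminus C_1$ extends to a non-constant meromorphic function on $V_1$. By Lemma \ref{curves} we find a new curve $C^+$ in $V_1$ on which $f$ is generically holomorphic and not constant, and then a conjugate new curve $C^-$ in $V_1$ disjoint from $C^+$. Gluing $X$ to itself along these curves preserves connectedness and (1). By Proposition \ref{drop} it lowers the algebraic dimension. After at most $n$ such steps we have $a(X)=0$.
\end{proof}

\section{Submanifolds with ample normal bundles and $q$-convexity}

\begin{proof}[Proof of Theorem \ref{thmh}]
Apply Theorem \ref{main} with $V_i=\bP_n$ and $A_i \subset V_i$ a linear subspace of codimension $2$.
\end{proof}

Passing to linear subspaces of $A_1$ and $A_2$, we get disjoint submanifolds of any dimensions $d_1,d_2 \leq n-2$ whose normal bundles are sums of copies of $\sO(1)$. So the analogue of Hartshorne's conjecture for compact complex manifolds fails whenever $d_1+d_2 \geq n$ and neither submanifold is a hypersurface.

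Ampleness of the normal bundle does not in general make the complement of a submanifold of codimension $2$ a $2$-convex manifold \cite{LW26}. For linear subspaces, however, the convexity is explicit.

\begin{corollary} \label{convex}
Let $n \geq 4$.
\begin{enumerate}
\item There is a connected non-compact $2$-convex manifold $Z$ of dimension $n$ containing a neighborhood of a linear subspace $\bP_{n-2} \subset \bP_n$.
\item For every $r \geq 2$ there is a connected compact complex $n$-fold with smooth boundary which has $r$ boundary components, and whose Levi form has $n-2$ positive eigenvalues and one negative eigenvalue at every boundary point.
\end{enumerate}
\end{corollary}

\begin{proof}
Write the points of $\bP_n$ as $[u:v]$ with $u \in \bC^{n-1}$ and $v \in \bC^2$. Put $A=\{v=0\}$ and $\psi=\vert u \vert^2/\vert v \vert^2$. The tubes $\{\psi>c\} \cup A$ form a basis of neighborhoods of $A$. Through a point $[u:v] \notin A$ passes the submanifold $\{[u':v] \ \vert \ u' \in \bC^{n-1}\}$, on which $\psi$ is strictly plurisubharmonic. So the Levi form of $\psi$ has at least $n-1$ positive eigenvalues.

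Let $X$ be as in Theorem \ref{thmh}. Transport $\psi$ to a punctured tube around $A_1$ and cut it off away from $A_1$. This gives an exhaustion function showing that $Z=X \setminus A_1$ is $2$-convex. The manifold $Z$ is connected and contains a neighborhood of $A_2$, which proves (1).

For (2) remove from $X$ small disjoint tubes around all $A_i$. The result is a deformation retract of the connected manifold $X \setminus \bigcup A_i$. Each boundary component is a hyperquadric $\vert u \vert^2=c\vert v \vert^2$, which has Levi signature $(n-2,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmq}]
If $2 \leq q \leq n-2$, the manifold $Z$ of Corollary \ref{convex} is $q$-convex and contains $\bP_{n-2}$ with normal bundle $\sO(1)^{\oplus 2}$.

The two remaining cases are in \cite[Section 4]{Pe12}; for ample normal bundles the arguments are short and we include them. Let $Y \subset Z$ be a connected compact submanifold with ample normal bundle $N$ and $\dim Y \geq q$.

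If $q=1$, then $Z$ is a modification of a Stein space and has a non-constant holomorphic function vanishing on $Y$. Its leading term along $Y$ is a non-zero section of some $S^kN^*$ with $k \geq 1$. This contradicts the ampleness of $N$.

If $q=n-1$, then $Y$ is a hypersurface. Let $Y_k$ be defined by $\sO_Z(-kY)$. Coherent cohomology vanishes in degree $n$ on $Z$ \cite{Si69}. So the finite-dimensional space $H^{n-1}(Z,\sO_Z)$ \cite{AG62} surjects onto $H^{n-1}(\sO_{Y_k})$ for all $k$. Moreover $h^{n-2}(\sO_{Y_k}) \leq h^{n-2}(\sO_Y)$ by Kodaira vanishing. The exact sequence
$$ H^{n-2}(\sO_{Y_k}) \to H^{n-1}(Y,N^{-k}) \to H^{n-1}(\sO_{Y_{k+1}}) $$
now shows that $h^{n-1}(N^{-k})=h^0(K_Y \otimes N^k)$ is bounded, again contradicting ampleness.
\end{proof}

\begin{remark}
Corollary \ref{convex} shows that two basic properties of $1$-convex manifolds are lost for $2$-convex manifolds, however large the dimension. First, a strongly pseudoconvex boundary of a connected compact manifold of dimension at least $2$ is connected \cite{KR65}. Second, a $1$-convex manifold has a compact analytic subset containing all compact subvarieties of positive dimension. In our manifold $Z$, the compact submanifolds of codimension $2$ cover an open set.

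Question \ref{qu} also fails for trivial normal bundles. Take $V_2=Y \times \bP_2$ and $A_2=Y \times \{p\}$ in Theorem \ref{main}, with $Y$ any rationally connected projective manifold of dimension $n-2$, and keep $(V_1,A_1)=(\bP_n,\bP_{n-2})$. Then the $2$-convex manifold $X \setminus A_1$ contains the product of $Y$ with a ball.
\end{remark}

\begin{remark}
A compact K\"ahler manifold containing a smooth rational curve with ample normal bundle is projective \cite{OP04}. So the manifolds of Theorem \ref{thmh} are not K\"ahler. They do not contradict Hartshorne's conjecture for projective manifolds or Peternell's conjecture for K\"ahler manifolds. They do show that neither statement follows from compactness and the geometry of the neighborhoods alone. In particular, a proof of Hartshorne's conjecture cannot rest on $q$-convexity alone, as a positive answer to Question \ref{qu} would have allowed.
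\end{remark}

\end{document}
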